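\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Hilbert functions of general fat points]
{On Hilbert functions of general fat points\\ and the Fr\"oberg--Iarrobino conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the ideal generated by general translates of $r$ forms of degree $d$ in $n$ variables, for instance by powers of general linear forms, in characteristic zero. When $n$, $r/n$ and $d/\log(r/n)$ tend to infinity, at arbitrary rates, we prove that its Hilbert function is exactly the one predicted by Fr\"oberg and Iarrobino in all but a vanishing proportion of the degrees up to the socle degree. We also determine asymptotically the Waldschmidt constant of $r$ very general points of $\PP^{n-1}$.
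\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of Hilbert functions is to understand sums and intersections of ideals in general position. Green's hyperplane section theorem \cite{Gr} deals with an arbitrary ideal and a general linear form, and Caviglia and Murai \cite{CM} extended it to an ideal and a general translate of a second ideal. For many ideals the problem is open even when all of them are principal. In this paper we study that case, which contains Fr\"oberg's conjecture and the interpolation problem for general fat points.

Let $K$ be a field of characteristic $0$ and $S=K[x_1,\dots,x_n]$, with $n\ge3$. We write $H(M,t)=\dim_KM_t$. Linear forms $\ell_1,\dots,\ell_r$ define points $p_1,\dots,p_r$ of the dual space $\PP^{n-1}$, with ideals $\mathfrak p_1,\dots,\mathfrak p_r$. By a result of Emsalem and Iarrobino \cite{EI},
\[
H\big(S/(\ell_1^{d_1},\dots,\ell_r^{d_r}),t\big)=H\big(\mathfrak p_1^{\,t-d_1+1}\cap\dots\cap\mathfrak p_r^{\,t-d_r+1},t\big),
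\]
where a non-positive power is the unit ideal. For a power series $\chi$, let $[\chi]$ be obtained by deleting the first term with non-positive coefficient and all later terms.

\begin{conjecture}[Fr\"oberg \cite{Fr}, Iarrobino \cite{Ia}]\label{conj}
The quotient of $S$ by $r$ general forms of degree $d$ has Hilbert series $[(1-z^d)^r/(1-z)^n]$. The same holds for the $d$-th powers of $r$ general linear forms, unless $r\in\{n+2,n+3\}$ or $(n,r)\in\{(3,7),(3,8),(4,9),(5,14)\}$.
\end{conjecture}

The known cases for general forms include $n\le3$ \cite{Fr,An}, $r\le n+1$ \cite{St}, the first degrees above $d$ \cite{HL,BDL}, and many large values of $r$ \cite{Ne}. For fat points, the asymptotic theorem of Alexander and Hirschowitz \cite{AH} and the recent solutions of Nagata-type problems \cite{OA,It} apply, in higher dimension, when $r$ is very large compared with $n$. With fewer points the fat points overlap, and their linear spans lie in the base locus. This situation was studied by Chandler \cite{Ch} and by Brambilla, Dumitrescu and Postinghel \cite{BDP,DP}. For an arbitrary number of points, \cite[Theorem 5.3]{BDP} gives the predicted dimension when the sum of the multiplicities is at most about $(n-1)t$. See \cite{BL} for the case $r=n+2$.

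Our main result allows any number of points beyond a constant multiple of $n$. For $r>n$ put
\[
\gamma(n,r)=1-(n/r)^{1/(n+1)}.
\]

\begin{theorem}\label{main}
For every $0<\varepsilon<1$ there is a constant $C$ with the following property. Let $n\ge C$, $r\ge Cn$, $d\ge1$ and $\theta=d/\gamma(n,r)$. Let $f_1,\dots,f_r\in S$ be non-zero forms of degree $d$ and $A=S/(g_1(f_1),\dots,g_r(f_r))$, where the $g_a$ are general changes of coordinates.
\begin{itemize}
\item[(i)] If $0\le t\le(1-\varepsilon)\theta-n$, then
\[
H(A,t)=\sum_{0\le j\le t/d}(-1)^j\binom rj\binom{t-jd+n-1}{n-1}>0.
\]
\item[(ii)] If $t\ge(1+\varepsilon)\theta$, then $H(A,t)=0$, and the coefficient of $z^t$ in $[(1-z^d)^r/(1-z)^n]$ is also $0$.
\end{itemize}
In particular, both parts of Conjecture \ref{conj} hold in these degrees.
\end{theorem}

Since $\theta\ge nd/\log(r/n)$, the term $n$ in (i) is negligible when $d/\log(r/n)\to\infty$. Then the socle degree of $A$ is $(1+o(1))\theta$, and only $o(\theta)$ degrees remain undecided. For example, if $r=n^2$ and $d=n$, the formula in (i) holds up to degree $(1-o(1))n^2/\log n$, where it has about $n/\log n$ terms. We do not prove the whole conjecture; see Remark \ref{limits}.

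Theorem \ref{main} rests on a criterion valid for all $n$ and for unequal exponents. It says that a system of fat points has the predicted dimension as soon as some multiple of a slightly more singular system is non-empty. Call $b\in\mathbb R^r$ \textit{effective} if, for some $q\ge1$ and general points, there is a non-zero form of degree $q$ with multiplicity at least $q(1-b_a)$ at each $p_a$. Say that forms $f_1,\dots,f_r$ are \textit{regular up to degree $t$} if each multiplication map
\[
f_a:\big(S/(f_1,\dots,f_{a-1})\big)_{j-\deg f_a}\longrightarrow\big(S/(f_1,\dots,f_{a-1})\big)_j
\]
is injective for $j\le t$. In that case the Hilbert series of $S/(f_1,\dots,f_r)$ agrees with $\prod_a(1-z^{\deg f_a})/(1-z)^n$ up to degree $t$. Throughout the paper,
\[
m=\lfloor n/2\rfloor+1,
\]
and $\one_B$ is the indicator vector of a set $B\subset\{1,\dots,r\}$.

\begin{theorem}\label{criterion}
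Let $r\ge m$, $t\ge0$ and $d_1,\dots,d_r\ge1$. Suppose that
\[
\frac1{t+n-1}(d_1,\dots,d_r)-\frac1m\one_B
\]
is effective for every set $B$ with $m$ elements. Then, for all non-zero forms $f_a$ of degree $d_a$, general translates $g_1(f_1),\dots,g_r(f_r)$ are regular up to degree $t$.
\end{theorem}

Let $\beta(n,r)$ be the infimum of the numbers $b$ such that $(b,\dots,b)$ is effective. Thus $1/(1-\beta(n,r))$ is the Waldschmidt constant of $r$ very general points of $\PP^{n-1}$.

\begin{theorem}\label{wald}
If $n\to\infty$ and $r/n\to\infty$, then $\beta(n,r)/\gamma(n,r)\to1$.
\end{theorem}

If moreover $\log r=o(n)$, the Waldschmidt constant is therefore $1+(1+o(1))\log(r/n)/n$. It is known to lie between $\lfloor r^{1/(n-1)}\rfloor$ and $r^{1/(n-1)}$; see \cite{MSS}, and \cite{DSS,BN} for further lower bounds.

In Section 2 we prove that certain divisors on the blow-up along the linear spans of the points are nef. This blow-up was used for interpolation problems in \cite{BDP,DP}. We differentiate a family of divisors with respect to its base points, a method that goes back to Xu \cite{Xu} and to Ein, K\"uchle and Lazarsfeld \cite{EKL}. The additional idea here is to use the action of $GL_n$ and a minimax argument to share the cost of the derivatives among many points. In Section 3 we deduce Theorem \ref{criterion} from the Kawamata--Viehweg vanishing theorem, and in Section 4 we prove Theorems \ref{wald} and \ref{main}.

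\section{Moving the points and nef divisors}

The Hilbert function of an ideal of powers of general linear forms is given by generic ranks of matrices defined over $\QQ$. To study it we may assume that $K=\mathbb C$ and that the coefficients of $\ell_1,\dots,\ell_r$ are algebraically independent over $\QQ$. We also assume $r\ge m$.

Let $V=S_1$ and let $P$ be the ring of polynomial functions on $V$. Then $S$ acts on $P$ by differentiation, and $\ell_a$ acts as the directional derivative $\partial_a$. For a non-zero form $F\in P$, let $\deg_aF$ be the largest $j$ with $\partial_a^jF\ne0$. This number is additive on products, and the multiplicity of $F$ at $p_a=[\ell_a]$ is $\deg F-\deg_aF$. So $b$ is effective if and only if some non-constant form $G$ satisfies $\deg_aG\le b_a\deg G$ for all $a$.

A set $J\subset\{1,\dots,r\}$ is called \textit{small} if $|J|<m$. For such a set, let $V_J$ be the span of the $\ell_a$ with $a\in J$, and let $L_J\subset\PP^{n-1}$ be the corresponding linear space. For a vector $b$ we write $b_J=\sum_{a\in J}b_a$. Writing $F$ in coordinates dual to a basis containing these $\ell_a$, we see that
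\begin{equation}\label{order}
\ord_{L_J}F\ge\deg F-\sum_{a\in J}\deg_aF .
\end{equation}

The first lemma moves a hypersurface away from a given point.

\begin{lemma}\label{move}
Let $G\in P$ be a non-zero form of degree $q$, let $I$ be small and let $y\in V\setminus V_I$. There are a form $F$ of degree $q$ and integers $e_a\ge0$ such that
\[
F(y)\ne0,\qquad \deg_aF\le\deg_aG+e_a\ \text{ for all }a,\qquad \sum_ae_a\le q,
\]
and $e_a=0$ for $a\in I$.
\end{lemma}

\begin{proof}
For $u=(u_1,\dots,u_r)\in V^r$, let $W(u)\subset P_q$ be the common kernel of the operators $\partial_{u_a}^{\,1+\deg_aG}$. It is the kernel of a matrix whose entries are polynomials in $u$ over $\QQ$. Hence its dimension is constant near $\ell=(\ell_1,\dots,\ell_r)$, and there it has a basis $G_j(x;u)$ depending holomorphically on $u$.

Choose a linear function $\xi$ on $V$ with $\xi(V_I)=0$ and $\xi(y)=1$, and a vector $w$ with $G(w)\neq0$. For $s$ near $0$ put $\rho_s(x)=x+s\xi(x)w$ and $u_a(s)=\rho_s^{-1}(\ell_a)$. Then $u_a(s)=\ell_a$ for $a\in I$, and $G\circ\rho_s\in W(u(s))$. Evaluating at $y$ gives
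\[
G(y+sw)=\sum_jc_j(s)\,G_j(y;u(s))
\]
with $c_j$ holomorphic. The left side is a non-zero polynomial of degree $q$ in $s$, so some $G_j(y;u(s))$ vanishes to order at most $q$ at $s=0$. Therefore some partial derivative of $G_j$ of order at most $q$, taken with respect to the coordinates of the $u_a$ with $a\notin I$, is non-zero at $(y;\ell)$. Let $F$ be this derivative evaluated at $u=\ell$, and let $e_a$ be its order in the coordinates of $u_a$.

It remains to bound $\deg_aF$. Suppose that a family $Q(x;u)$ satisfies $\partial_{u_a}^{\,k}Q=0$ identically. A derivative of $Q$ with respect to a coordinate of another vector satisfies the same equation. If $Q'$ is the derivative with respect to the $i$-th coordinate of $u_a$, then
\[
\partial_{u_a}^{\,k}Q'=-k\,\partial_{u_a}^{\,k-1}\frac{\partial Q}{\partial x_i},
\]
and so $\partial_{u_a}^{\,k+1}Q'=0$. The bound follows by induction.
\end{proof}

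In the rest of this section we fix $b\in\QQ^r$ such that
\begin{equation}\label{hyp}
b-\tfrac1m\one_B\ \text{ is effective whenever }|B|=m.
\end{equation}
Effective vectors are non-negative, so $b_a\ge1/m$ for all $a$.

\begin{lemma}\label{average}
Let $J$ be a small set, possibly empty, with $c=1-b_J>0$. Let $y\in V$ lie in no $V_I$ with $I\supset J$ small. There is a non-constant form $F$ with $F(y)\ne0$ such that
\[
\deg_aF=0\ \text{ for }a\in J,\qquad \deg_aF\le\frac{b_a}{c}\deg F\ \text{ for }a\notin J.
\]
\end{lemma}

\begin{proof}
Put $m'=m-|J|$, so that $c\le m'/m$. Let $B\supset J$ have $m$ elements and let $i\in B\setminus J$. Take a form $G_0$ which shows that $b-\frac1m\one_B$ is effective, and apply the operators $\partial_a$, $a\in J$, as long as the result is non-zero. We obtain a form $G$ with $\deg_aG=0$ for $a\in J$, with $\deg_aG\le\deg_aG_0$ for all $a$, and with $\deg G\ge c\deg G_0>0$. Thus, for $a\notin J$,
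\[
\frac{\deg_aG}{\deg G}\le\frac1c\Big(b_a-\frac{(\one_B)_a}m\Big)\le\frac{b_a}c-\frac{(\one_B)_a}{m'}.
\]
Apply Lemma \ref{move} to $G$ and $I=B\setminus\{i\}$. The resulting form $F_{B,i}$ does not vanish at $y$, and $\deg_aF_{B,i}=0$ for $a\in J$. Define
\[
\nu_{B,i}=\Big(\frac{\deg_aF_{B,i}}{\deg F_{B,i}}-\frac{b_a}c\Big)_{a\notin J}.
\]

Let $\omega=(\omega_a)_{a\notin J}$ be any non-negative vector. Choose $B$ so that $B\setminus J$ indexes $m'$ largest entries of $\omega$, and let $i$ index the least of these. Every $a\notin B\setminus\{i\}$ has $\omega_a\le\omega_i$. Since $\sum e_a\le\deg G$ in Lemma \ref{move}, we get
\[
\omega\cdot\nu_{B,i}\le-\frac1{m'}\sum_{a\in B\setminus J}\omega_a+\omega_i\le0.
\]
Hence the convex hull of the finitely many vectors $\nu_{B,i}$ cannot be strictly separated from the non-positive orthant, and so it meets that orthant. As the vectors are rational, there are rational $\kappa_{B,i}\ge0$ of sum $1$ with $\sum\kappa_{B,i}\nu_{B,i}\le0$. For sufficiently divisible $q$, the form
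\[
F=\prod_{B,i}F_{B,i}^{\,q\kappa_{B,i}/\deg F_{B,i}}
\]
has the required properties.
\end{proof}

The union of two small sets has at most $n$ elements, so $L_I\cap L_J=L_{I\cap J}$. Also, $L_J$ has codimension $n-|J|\ge2$. Let $X\to\PP^{n-1}$ be obtained by blowing up the strict transforms of the $L_J$, for all non-empty small $J$, in order of increasing dimension. Let $h$ be the pull-back of the hyperplane class and $E_J$ the exceptional prime divisor over $L_J$. All sums involving the $E_J$ run over non-empty small sets. The variety $X$ is a wonderful model, and we use its following standard properties (\cite{DCP}; see also \cite[\S4.1]{BDP} and \cite[\S2]{DP}).
\begin{itemize}
\item[(a)] $X$ is smooth and projective, and $K_X=-nh+\sum_J(n-1-|J|)E_J$.
\item[(b)] The pull-back of a form $F$ vanishes along $E_J$ to order $\ord_{L_J}F$.
\item[(c)] $E_I\cap E_J=\emptyset$ unless $I\subset J$ or $J\subset I$.
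\item[(d)] For $J$ small, the linear functions vanishing on $V_J$ generate the line bundle of $h_J=h-\sum_{I\subset J}E_I$. Thus $h_J$ is nef and defines a morphism $\pi_J$ from $X$ to the projective space of lines in $V/V_J$.
\end{itemize}
We write $s_+=\max\{s,0\}$.

\begin{proposition}\label{nef}
Under the assumption \eqref{hyp}, the $\QQ$-divisor
\[
D(b)=h-\sum_I(1-b_I)_+E_I
\]
is nef.
\end{proposition}

\begin{proof}
Let $\Gamma\subset X$ be an irreducible curve. By (c), the sets $I$ with $\Gamma\subset E_I$ form a chain. Let $J$ be its largest member, or $J=\emptyset$ if the chain is empty, and put $c=(1-b_J)_+$. Choose numbers $0\le b'_a\le b_a$, for $a\in J$, such that $b'_I=\min\{1,b_I\}$ for every $I$ in the chain. To do so, order $J$ so that the members of the chain are initial segments, and take each $b'_a\le b_a$ in turn as large as possible without making the total exceed $1$. Then $b'_J+c=1$. Set
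\[
D_1=\sum_{a\in J}b'_a\,h_{J\setminus\{a\}},\qquad D_2=c\,h_J-\sum_{I\supsetneq J}(1-b_I)_+E_I.
\]
Comparing coefficients, we find
\[
D(b)-D_1-D_2=\sum_{I\subset J}\big(\min\{1,b_I\}-b'_I\big)E_I-\sum_{I\not\subset J,\ I\not\supset J}(1-b_I)_+E_I.
\]
The coefficients in the first sum are non-negative, and they vanish when $\Gamma\subset E_I$. The divisors in the second sum are disjoint from $\Gamma$ by (c). Since $D_1$ is nef, it is enough to show $D_2\cdot\Gamma\ge0$. If $c=0$ then $D_2=0$, so we assume $c>0$.

Pick $x\in\Gamma$ lying on no $E_I$ outside the chain, and let $y\in V$ represent $\pi_J(x)$. Let $I\supset J$ be small. The divisor $h_J-h_I$ is a sum of divisors $E_{I'}$ with $I'\not\subset J$, none of which contains $x$. By (d), some linear function vanishing on $V_I$ is therefore non-zero at $x$ as a section of $h_J$. This shows $y\notin V_I$.

Let $F$ be the form given by Lemma \ref{average}, and let $q=\deg F$. It is a form on $V/V_J$, so it gives a section of $qh_J$, which does not vanish at $x$. For $I\supsetneq J$, by \eqref{order} this section vanishes along $E_I$ to order at least
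\[
q-\frac qc\,b_{I\setminus J}=\frac qc(1-b_I).
\]
Hence $(q/c)D_2$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor not containing $x$, and $D_2\cdot\Gamma\ge0$.
\end{proof}

\section{Vanishing and general translates}

In this section we prove Theorem \ref{criterion}. For linearly independent $\ell_a$, the equations $\partial_a^{d_a}F=0$ are solved one variable at a time. The next lemma glues such solutions on $X$.

\begin{lemma}\label{glue}
Assume the hypothesis of Theorem \ref{criterion}, and fix an index $i$. Let $\psi\in P_{t-d_i}$ satisfy $\partial_a^{d_a}\psi=0$ for all $a\ne i$. Then there is $\varphi\in P_t$ with $\partial_i^{d_i}\varphi=\psi$ and $\partial_a^{d_a}\varphi=0$ for all $a\neq i$.
\end{lemma}

\begin{proof}
Let $b_a=d_a/(t+n-1)$. By Proposition \ref{nef}, the integral divisor
\[
M=h+(t+n-1)D(b)=(t+n)h-\sum_J(t+n-1-d_J)_+E_J
\]
is nef and big. The Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La} gives $H^1(X,\mathcal L)=0$ for $\mathcal L=\mathcal O_X(K_X+M)$. By (a),
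\[
K_X+M=th-\sum_J\mu_JE_J,\qquad \mu_J=\max\{t-d_J+|J|,\ |J|+1-n\}.
\]
We regard local sections of $\mathcal L$ as homogeneous rational functions of degree $t$. If $F\in P_t$ is killed by $\partial_a^{d_a}$ for all $a\in J$, then $\ord_{L_J}F\ge\mu_J$, by \eqref{order} and because $|J|+1-n<0$.

For each small $J$ choose $\varphi_J\in P_t$ as follows. If $i\notin J$, put $\varphi_J=0$. If $i\in J$, take coordinates dual to a basis containing the $\ell_a$, $a\in J$, and integrate each monomial of $\psi$ a total of $d_i$ times in the coordinate dual to $\ell_i$. In both cases $\varphi_J$ satisfies those of the required equations whose index lies in $J$.

Let $U_J$ be the complement in $X$ of the union of the $E_I$ with $I\not\subset J$. By (c), these open sets cover $X$, and $U_J\cap U_{J'}=U_{J\cap J'}$. The difference $\varphi_J-\varphi_{J'}$ is killed by $\partial_a^{d_a}$ for all $a\in J\cap J'$, so it is a section of $\mathcal L$ on $U_J\cap U_{J'}$. These differences form a \v Cech cocycle. Since $H^1(X,\mathcal L)=0$, there are sections $\sigma_J\in\mathcal L(U_J)$ such that $\varphi=\varphi_J-\sigma_J$ does not depend on $J$.

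The function $\varphi$ is regular on $U_\emptyset$, which is the complement in $\PP^{n-1}$ of a set of codimension at least $2$. Hence $\varphi\in P_t$. For every $a$, the form $\varphi_{\{a\}}-\varphi=\sigma_{\{a\}}$ has multiplicity at least $\mu_{\{a\}}\ge t-d_a+1$ at $p_a$. So it is killed by $\partial_a^{d_a}$, and $\varphi$ satisfies the equation with index $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The hypothesis is preserved when $t$ decreases or some $d_a$ increases. Fix $i$ and $j\le t$. Apply Lemma \ref{glue} in degree $j$, with $d_a$ replaced by $d_a+j$ for $a>i$, which makes the equations with $a>i$ vacuous. It shows that $\partial_i^{d_i}$, acting on the common kernel of $\partial_1^{d_1},\dots,\partial_{i-1}^{d_{i-1}}$, maps degree $j$ onto degree $j-d_i$. This map is dual to multiplication by $\ell_i^{d_i}$ on $S/(\ell_1^{d_1},\dots,\ell_{i-1}^{d_{i-1}})$. Thus powers of general linear forms are regular up to degree $t$, over any field of characteristic $0$.

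Now let the $f_a$ be arbitrary. A suitable linear substitution of rank one sends $f_a$ to a non-zero multiple of $\ell_a^{d_a}$. By semicontinuity on the space of all linear substitutions, general $g_a$ satisfy
\begin{equation}\label{semi}
H\big(S/(g_1(f_1),\dots,g_i(f_i)),j\big)\le H\big(S/(\ell_1^{d_1},\dots,\ell_i^{d_i}),j\big)
\end{equation}
for all $i$ and for $j$ in any given finite range. Call the two sides $H_i(j)$ and $H'_i(j)$. If $H_{i-1}=H'_{i-1}$ up to degree $t$, then for $j\le t$
\[
H_i(j)\ge H_{i-1}(j)-H_{i-1}(j-d_i)=H'_i(j).
\]
So equality holds and multiplication by $g_i(f_i)$ is injective. The theorem follows by induction on $i$.
\end{proof}

Since $1/m<2/n$, we obtain the following statement for equal degrees.

\begin{corollary}\label{uniform}
Let $r\ge m$. General translates of $r$ non-zero forms of degree $d$ are regular up to degree $t$ whenever
\[
t+n-1\le\frac{d}{\beta(n,r)+2/n}.
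\]
\end{corollary}

\section{Waldschmidt constants and socle degrees}

We now estimate $\beta=\beta(n,r)$ in terms of $\gamma=\gamma(n,r)$, where $r>n$. Counting conditions gives
\begin{equation}\label{count}
\beta\le1-r^{-1/(n-1)}.
\end{equation}
A lower bound comes from Corollary \ref{uniform}, because a Hilbert function is never negative. Write $(1-z^d)^r/(1-z)^n=\sum_s\chi_sz^s$.

\begin{lemma}\label{negative}
Suppose $\gamma\ge1/n$. Then $\chi_s<0$ for some $s\le\lceil d/\gamma\rceil$. Moreover $\beta\ge\gamma-2/n$.
\end{lemma}

\begin{proof}
Let $\tau=\lceil d/\gamma\rceil$, so that $d<\tau\le nd$. Logarithmic differentiation gives $s\chi_s=\sum_{j=1}^sc_j\chi_{s-j}$, where $c_j=n-rd$ if $d$ divides $j$, and $c_j=n$ otherwise. Hence, for any numbers $y_0,\dots,y_\tau$,
\[
\sum_{s=0}^\tau w_s\chi_s=0,\qquad\text{where }\ w_s=sy_s-\sum_{j=1}^{\tau-s}c_jy_{s+j}.
\]
As $\chi_0=1$, it suffices for the first claim to make every $w_s$ positive.

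For $\tau-d\le s\le\tau$ put $y_s=1/\big(s(s+1)\cdots(s+n)\big)$, and let
\[
p=\frac{y_\tau}{y_{\tau-d}}\ge\Big(1-\frac d\tau\Big)^{n+1}\ge(1-\gamma)^{n+1}=\frac nr.
\]
Define the remaining $y_s$ by requiring $y_{s+d}=py_s$ for $0\le s\le\tau-d$.

If $s>\tau-d$, then $w_s=sy_s-n\sum_{i=s+1}^\tau y_i$. Since $ny_i=(i-1)y_{i-1}-iy_i$ in this range, $w_s=\tau y_\tau>0$. Next let $s\le\tau-d$. The ratios $y_{i+1}/y_i$ are periodic with period $d$, so they are at most $(\tau-1)/(\tau+n)$. Summing a geometric series gives $n\sum_{i=s+1}^\tau y_i<\tau y_s$. Therefore
\[
w_s>rd\,y_{s+d}-\tau y_s=(rdp-\tau)y_s\ge(nd-\tau)y_s\ge0.
\]

This proves the first claim. By Corollary \ref{uniform}, it implies
\[
\lceil d/\gamma\rceil+n-1>\frac d{\beta+2/n}
\]
for every $d$. Letting $d\to\infty$ gives the second claim.
\end{proof}

When $r$ is polynomial in $n$, the bound \eqref{count} is too weak for our purpose. We improve it using volumes. On a smooth projective variety of dimension $N$, the volume of a real divisor class is continuous, homogeneous of degree $N$, and positive exactly on the open convex cone of big classes \cite[\S2.2]{La}. On that cone it is log-concave \cite[Theorem 11.4.9]{La} and continuously differentiable \cite[Theorem A]{BFJ}.

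\begin{lemma}\label{exist}
Let $1<\lambda<n-1$ and $\eta=-\log(1-e^{1-\lambda})$. Then
\[
\frac1\beta\ge\frac{n-1}\lambda-r\eta.
\]
\end{lemma}

\begin{proof}
Note that $\beta\ge1/n$, since $\deg G\le\deg_1G+\dots+\deg_nG$ for every form $G\ne0$. Put $N=n-1$ and $\one=(1,\dots,1)$. Let $v(t,\delta)$ be the volume of $th-\sum_a(t-\delta_a)E_a$ on the blow-up of $\PP^N$ at $p_1,\dots,p_r$. For integral $t$ and $\delta$, the sections of this divisor are the forms of degree $t$ with $\deg_a\le\delta_a$ for all $a$.

Let $0<x<1\le t$, and let $\delta^a$ be obtained from $\one$ by replacing the $a$-th entry with $x$. Then
\begin{equation}\label{layer}
v(t,\one)\le v(t,\delta^a)+v(t-x,\one).
\end{equation}
Indeed, for rational $t,x$ and divisible $j$, apply $\partial_a^{jx}$ to the space of sections for $(jt,j\one)$. The kernel consists of sections for $(jt,j\delta^a)$, and the image consists of sections for $(j(t-x),j\one)$. The real case follows by continuity.

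The set of $t\ge1$ with $v(t,\one)>0$ is an interval $[1,T)$ with $T\le1/\beta$. Put $f=\log v$. Since $t^N-r(t-1)^N\le v(t,\one)\le t^N$ for $t\ge1$, we have $\partial f/\partial t=N$ at $(1,\one)$. On the other hand $f(t,\one)\to-\infty$ as $t\to T$. So there is $t\in[1,T)$ with $\partial f/\partial t=\lambda$ at $(t,\one)$.

Take $x=1-1/\lambda$. By concavity, $v(t-x,\one)\le e^{1-\lambda}v(t,\one)$, and \eqref{layer} gives $f(t,\delta^a)\ge f(t,\one)-\eta$. By concavity again, $\partial f/\partial\delta_a\le\lambda\eta$ at $(t,\one)$. Euler's identity now yields
\[
N=t\,\frac{\partial f}{\partial t}+\sum_a\frac{\partial f}{\partial\delta_a}\le\lambda(t+r\eta).
\]
Hence $1/\beta\ge t\ge N/\lambda-r\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wald}]
Let $L=\log(r/n)$, so that $\gamma=1-e^{-L/(n+1)}$. As $n$ and $L$ tend to infinity, so does $n\gamma$. Lemma \ref{negative} gives $\beta\ge(1-o(1))\gamma$.

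For the opposite bound, suppose first that $L\ge(\log n)^2$. Then $(\log r)/(n-1)=\kappa L/(n+1)$ with $\kappa\ge1$ and $\kappa\to1$. By \eqref{count} and the concavity of $1-e^{-s}$, we get $\beta\le\kappa\gamma$. Suppose next that $L<(\log n)^2$. Then $\gamma=(1+o(1))L/n$. In Lemma \ref{exist} take $\lambda=L+3\log L$. We have $r\eta=O(n/L^3)$, so $1/\beta\ge(1-o(1))n/L$. In both cases $\beta\le(1+o(1))\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma=\gamma(n,r)$. The ratio $\gamma(n,r+1)/\gamma$ tends to $1$ as $r/n\to\infty$. By Theorem \ref{wald} we can choose $C$ so that $n\ge C$ and $r\ge Cn$ imply
\[
\gamma\ge\frac1n,\qquad\beta(n,r)\ge\frac\gamma{1+\varepsilon},\qquad\beta(n,r+1)+\frac2n\le\frac\gamma{1-\varepsilon}.
\]

Let $t\le(1-\varepsilon)\theta-n$. Adjoin one more form $f_{r+1}$ of degree $d$. By Corollary \ref{uniform}, general translates of the $r+1$ forms are regular up to degree $t$. The regularity of the first $r$ gives the formula in (i). The last one gives $H(A,j)\ge H(A,j-d)$ for $j\le t$. Since $A_j=S_j\ne0$ for $0\le j<d$, it follows that $H(A,t)>0$.

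Let $t\ge(1+\varepsilon)\theta$. Then $(d-1)/t<\beta(n,r)$, so no non-zero form of degree $t$ is killed by all the $\partial_a^d$. Thus $S/(\ell_1^d,\dots,\ell_r^d)$ vanishes in degree $t$. By \eqref{semi}, applied to the least such $t$, so does $A$. Finally $t\ge\lceil d/\gamma\rceil$, so the predicted coefficient is $0$ by Lemma \ref{negative}.

Taking $f_a=x_1^d$ gives the statement for powers of general linear forms. The injectivity and vanishing statements above are open conditions on the forms, so they also hold for general forms.
\end{proof}

\begin{remark}
The effectivity of $b$ alone is not enough in Proposition \ref{nef}. Let $n$ be odd and $r=n+2$. The points lie on a rational normal curve, which we identify with the locus of rank one Hankel matrices of size $(n+1)/2$. The determinant has $\deg_a\le1$ for all $a$, so the constant vector with entries $2/(n+1)$ is effective. Intersecting with the curve shows that $D(b,\dots,b)$ is not nef for $b<3/(n+2)$. The difference between these two values, summed over the points, tends to $1$ as $n\to\infty$. This is the total weight subtracted in \eqref{hyp}.
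\end{remark}

\begin{remark}\label{limits}
Conjecture \ref{conj} is left open in the degrees between $(1-\varepsilon)\theta-n$ and $(1+\varepsilon)\theta$. The term $n$ comes from the canonical divisor in Lemma \ref{glue}, and because of it Theorem \ref{main}(i) says nothing when $d\le n\gamma(n,r)$. When $r/n$ is bounded, Corollary \ref{uniform} still applies, but the term $2/n$ is then comparable with $\beta(n,r)$.
\end{remark}

\end{document}
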